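\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Quadratic bisectional curvature of $(B_3,\alpha_2)$]{A short proof that $(B_3,\alpha_2)$ has nonnegative quadratic bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Wu and Zheng that the $7$-dimensional K\"ahler C-space $(B_3,\alpha_2)$ has nonnegative quadratic bisectional curvature. The curvature is read off from a K\"ahler potential, and the Cauchy--Schwarz inequality for $2\times 2$ matrices then gives the theorem, with a sharp positive lower bound.
\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler manifold $(M^n,g)$ has \emph{nonnegative quadratic bisectional curvature}, written $QB\geq 0$, if
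\[
QB:=\sum_{a,b=1}^n R(e_a,\bar e_a,e_b,\bar e_b)\,(x_a-x_b)^2\geq 0
\]
whenever $e_1,\dots,e_n$ is a unitary tangent frame and $x_1,\dots,x_n$ are real. Wu, Yau and Zheng \cite{WYZ} used this condition to study the boundary of the K\"ahler cone.

The condition holds if the orthogonal bisectional curvature is nonnegative ($B^\perp\geq 0$), since every term of the sum is then nonnegative. That stronger hypothesis is very restrictive. Extending Mok's solution \cite{Mok} of the generalized Frankel conjecture, Gu and Zhang \cite{GZ} showed that a compact simply-connected K\"ahler manifold with $B^\perp\geq 0$ is biholomorphic to a Hermitian symmetric space.

Li, Wu and Zheng \cite{LWZ} found that $QB\geq 0$ allows more manifolds. Their example is a K\"ahler C-space, that is, a compact simply-connected homogeneous K\"ahler manifold. It is the space $(B_3,\alpha_2)$, which has dimension $7$ and $b_2=1$ and is not Hermitian symmetric. They conjectured that the canonical metric of every non-symmetric C-space with $b_2=1$ has $QB\geq 0$. Chau and Tam \cite{CT} determined exactly when this is true, and showed that on $(B_3,\alpha_2)$ the inequality is strict unless all the $x_a$ are equal. The recent papers \cite{JZ} and \cite{LP} treat a different condition on C-spaces, the cross quadratic bisectional curvature.

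The two proofs for $(B_3,\alpha_2)$ that we know of both start from the root space decomposition and from curvature formulas obtained by the method of Itoh \cite{Itoh}. In \cite{LWZ} the resulting quadratic form is cut into four pieces, the last of which requires the analysis of a $6\times 6$ matrix. In \cite{CT} its eigenvalues are bounded by row sums, which are estimated by counting roots.

The proof in this note uses no root vectors, no curvature formula for homogeneous spaces, and no eigenvalue computation. We expand a K\"ahler potential to fourth order. We then use the freedom to add a constant to all the $x_a$, which removes the coupling between the two isotropy summands. What remains is a sum over $2\times 2$ blocks that can be estimated one block at a time.

Two ingredients are borrowed. Determinantal potentials on classical flag manifolds go back to Alekseevsky and Perelomov \cite{AP}, and Loi, Mossa and Zuddas \cite{LMZ} studied when the associated coordinates are normal in the sense of Bochner. The expression \eqref{eq:QB} of $QB$ as a quadratic form on Hermitian matrices is the one used in \cite{LWZ}; its general version appears in \cite{CT}, where it is credited to Yau. We derive both in the form needed here, and obtain the theorem of \cite{LWZ} with an explicit constant.

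\begin{mainthm}
The K\"ahler C-space $(B_3,\alpha_2)$ has $QB\geq 0$ everywhere. More precisely, if its canonical metric is scaled to have Ricci curvature $4$, then
\[
QB\geq \frac1{14}\sum_{a,b=1}^7(x_a-x_b)^2
\]
for every unitary tangent frame and all real $x_1,\dots,x_7$.
\end{mainthm}

\section{The canonical metric of $(B_3,\alpha_2)$}

For a matrix $A$ we write $A^T$ for the transpose, $A^*=\bar A^T$, and $|A|^2=\tr(AA^*)$.

Give $\C^7=\C^2\oplus\C^3\oplus\C^2$ its standard Hermitian product and the quadratic form $2\,w_1\cdot w_3+w_2\cdot w_2$. In a suitable unitary basis this form is a sum of seven squares, so the elements of $SU(7)$ preserving it form a copy of the compact group $SO(7)$. The maximal parabolic subgroup of $SO_7(\C)$ attached to $\alpha_2$ is the stabilizer of an isotropic $2$-plane. Thus $M=(B_3,\alpha_2)$ is the manifold of isotropic $2$-planes in $\C^7$. Since $SO(7)$ acts transitively on $M$, it is enough to work at one point.

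The standard metric of the Grassmannian $Gr(2,7)$ restricts to an $SO(7)$-invariant K\"ahler metric $g_0$ on $M$, with K\"ahler form $\omega$. As $b_2=1$, any invariant closed real $(1,1)$-form equals $c\,\omega+\sqrt{-1}\,\partial\bar\partial h$ for some constant $c$ and function $h$. Here $\Delta h$ is invariant, hence constant, and so $h$ is constant. Therefore $g_0$ is the canonical metric, unique up to scale, and it is Einstein.

A plane near $\C^2\oplus0\oplus0$ is the row space of a unique matrix $[\,I\ \ X\ \ Y\,]$, where $X$ is $2\times3$ and $Y$ is $2\times 2$. It is isotropic exactly when $Y+Y^T+XX^T=0$, that is, when
\[
Y=\frac{z}{\sqrt2}\begin{bmatrix}0&1\\-1&0\end{bmatrix}-\frac12XX^T
\]
for some $z\in\C$. So $v=(X,z)\in\C^7$ is a holomorphic chart on $M$, in which $g_0$ has the potential
\[
\varphi=\log\det(I+N)=\tr N-\tfrac12\tr(N^2)+O(|v|^6),\qquad N=XX^*+YY^*.
\]
Skew-symmetric and symmetric matrices are orthogonal, so
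\[
\tr N=|X|^2+|z|^2+\tfrac14|XX^T|^2 .
\]
Also $N=XX^*+\frac12|z|^2I+O(|v|^3)$, so
\[
\tr(N^2)=|XX^*|^2+|z|^2|X|^2+\tfrac12|z|^4+O(|v|^5).
\]
We have proved the following.

\begin{prop}\label{pr:potential}
The potential of $g_0$ is $\varphi=|v|^2-\frac14H(v)+O(|v|^5)$, where
\begin{equation}\label{eq:H}
H=2|XX^*|^2-|XX^T|^2+2|z|^2|X|^2+|z|^4 .
\end{equation}
\end{prop}

\section{The curvature form of $(B_3,\alpha_2)$}

Let $v_1,\dots,v_7$ be the entries of $X$, listed column by column, followed by $z$. By Proposition~\ref{pr:potential}, at the origin the coordinate frame is unitary and the first derivatives of the metric vanish. Hence
\[
R_{p\bar qr\bar s}=-\partial_p\partial_{\bar q}\partial_r\partial_{\bar s}\varphi
=\tfrac14\,\partial_p\partial_{\bar q}\partial_r\partial_{\bar s}H
\]
there. For a $7\times7$ Hermitian matrix $P$, put
\[
Q(P)=\sum_{p,q,r,s}R_{p\bar qr\bar s}\,P_{pq}P_{rs}.
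\]
By the product rule, $Q(P)$ is obtained from $H$ by the substitution
\begin{equation}\label{eq:rule}
v_p\bar v_qv_r\bar v_s\ \longmapsto\ \tfrac12\,(P_{pq}P_{rs}+P_{ps}P_{rq}).
\end{equation}

Write
\[
P=\begin{bmatrix}(A_{ij})_{1\le i,j\le 3}&\xi\\ \xi^*&t\end{bmatrix},\qquad \xi\in\C^6,\quad t\in\mathbb R,
\]
where the $2\times2$ block $A_{ij}=A_{ji}^*$ corresponds to the $i$-th and $j$-th columns of $X$. With $k,l\in\{1,2\}$ and $i,j\in\{1,2,3\}$, the substitution \eqref{eq:rule} acts on the terms of \eqref{eq:H} as follows:
\begin{align*}
2|XX^*|^2=2\sum X_{ki}\bar X_{li}X_{lj}\bar X_{kj}
&\ \longmapsto\ \Big|\sum_iA_{ii}\Big|^2+\sum_{i,j}|\tr A_{ij}|^2,\\
|XX^T|^2=\sum X_{ki}\bar X_{kj}X_{li}\bar X_{lj}
&\ \longmapsto\ \frac12\sum_{i,j}\big((\tr A_{ij})^2+\tr(A_{ij}^2)\big),\\
2|z|^2|X|^2+|z|^4
&\ \longmapsto\ t\sum_i\tr A_{ii}+|\xi|^2+t^2 .
\end{align*}
In the middle sum the terms $(i,j)$ and $(j,i)$ are conjugate, so we may take real parts. This gives

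\begin{prop}\label{pr:Q}
For a $2\times2$ matrix $A$, let
\[
f(A)=|\tr A|^2-\tfrac12\operatorname{Re}\big((\tr A)^2+\tr(A^2)\big).
\]
Then
\[
Q(P)=\Big|\sum_iA_{ii}\Big|^2+\sum_{i,j}f(A_{ij})+|\xi|^2+t\sum_i\tr A_{ii}+t^2 .
\]
\end{prop}

Since $f(I_2)=1$, the scalar curvature is
\[
\sum_{p,r}R_{p\bar pr\bar r}=Q(I_7)=18+3+0+6+1=28 .
\]
As $g_0$ is Einstein and $M$ has dimension $7$, its Ricci curvature is $4$.

\section{Positivity of the quadratic bisectional curvature}

We now prove the Main Theorem. Take a unitary frame $e_a=\sum_pT_{ap}\,\partial_p$ at the origin and real numbers $x_a$, and set $P_{pq}=\sum_ax_aT_{ap}\bar T_{aq}$. Then $P$ is Hermitian with eigenvalues $x_a$, and
\[
Q(P)=\sum_{a,b}R(e_a,\bar e_a,e_b,\bar e_b)\,x_ax_b .
\]
Expanding $(x_a-x_b)^2$ and using that the Ricci curvature is $4$, we get
\begin{equation}\label{eq:QB}
QB=8|P|^2-2Q(P).
\end{equation}

Subtracting $t=P_{77}$ from every $x_a$ replaces $P$ by $P-tI$ and changes neither side of the inequality to be proved. \emph{We may therefore assume that $t=0$.}

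For a $2\times2$ matrix $A$, the Cauchy--Schwarz inequality gives $|\tr A|^2\leq2|A|^2$ and $|\tr(A^2)|\leq|A|^2$. Hence
\begin{align*}
f(A)&\leq\tfrac32|\tr A|^2+\tfrac12|A|^2\leq\tfrac72|A|^2&&\text{for every }A,\\
f(A)&=\tfrac12(\tr A)^2-\tfrac12|A|^2\leq\tfrac12|A|^2&&\text{for Hermitian }A.
\end{align*}
The diagonal blocks $A_{ii}$ are Hermitian, and $|\sum_iA_{ii}|^2\leq3\sum_i|A_{ii}|^2$. So Proposition~\ref{pr:Q} yields
\begin{equation}\label{eq:est}
Q(P)\leq\Big(3+\frac12\Big)\sum_i|A_{ii}|^2+\frac72\sum_{i\neq j}|A_{ij}|^2+|\xi|^2\leq\frac72\,|P|^2 .
\end{equation}
By \eqref{eq:QB},
\[
QB\geq|P|^2=\sum_ax_a^2\geq\frac1{14}\sum_{a,b}(x_a-x_b)^2,
\]
where the last step uses $\sum_{a,b}(x_a-x_b)^2=14\sum_a x_a^2-2(\sum_a x_a)^2$. This proves the Main Theorem. \qed

\medskip

We close with three remarks, none of which is needed above.

\smallskip

1) The constant $\frac1{14}$ is sharp. Let $A_{12}=-A_{21}=\sqrt{-1}\,I_2$, and let all other entries of $P$ vanish. By the spectral theorem this $P$ comes from some frame and some $x_a$. It has $\tr P=0$, $|P|^2=4$ and $Q(P)=14$, so both sides in the Main Theorem equal $4$.

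\smallskip

2) The same proof applies to the isotropic $2$-planes in $\C^{m+4}$ for every $m\geq3$, with $X$ a $2\times m$ matrix. The dimension is $2m+1$ and $Q(I)=(m+1)(2m+1)$, so the Ricci curvature is $m+1$. The estimate \eqref{eq:est} becomes $Q(P)\leq(m+\frac12)|P|^2$, and again $QB\geq|P|^2$ once $t=0$. This recovers the positivity of $QB$, proved in \cite{CT}, on $(B_l,\alpha_2)$ for $l\geq3$ and on $(D_l,\alpha_2)$ for $l\geq4$.

\smallskip

3) The Euler characteristic of $M$ is $|W(B_3)|/|W(A_1\times A_1)|=12$, where $W$ denotes the Weyl group. The only compact Hermitian symmetric spaces of dimension $7$ with $b_2=1$ are $\mathbb P^7$ and the quadric, and both have Euler characteristic $8$. So by the theorem of Gu and Zhang, $M$ carries no K\"ahler metric with $B^\perp\geq0$, as was observed in \cite{LWZ}.

\begin{thebibliography}{99}

\bibitem{AP} D. V. Alekseevsky and A. M. Perelomov, \emph{Invariant K\"ahler--Einstein metrics on compact homogeneous spaces}, Funct. Anal. Appl. \textbf{20} (1986), 171--182.

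\bibitem{CT} A. Chau and L.-F. Tam, \emph{K\"ahler C-spaces and quadratic bisectional curvature}, J. Differential Geom. \textbf{94} (2013), 409--468.

\bibitem{GZ} H.-L. Gu and Z.-H. Zhang, \emph{An extension of Mok's theorem on the generalized Frankel conjecture}, Sci. China Math. \textbf{53} (2010), 1253--1264.

\bibitem{Itoh} M. Itoh, \emph{On curvature properties of K\"ahler C-spaces}, J. Math. Soc. Japan \textbf{30} (1978), 39--71.

\bibitem{JZ} R.-Q. Jian and Z. Zhang, \emph{The cross quadratic bisectional curvature of K\"ahler C-spaces of classical type}, arXiv:2610.39012.

\bibitem{LWZ} Q. Li, D. Wu and F. Zheng, \emph{An example of compact K\"ahler manifold with nonnegative quadratic bisectional curvature}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2117--2126.

\bibitem{LP} X. Li and P. Petersen, \emph{Holomorphic sectional curvature and the Calabi operator on K\"ahler C-spaces}, arXiv:2611.07402.

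\bibitem{LMZ} A. Loi, R. Mossa and F. Zuddas, \emph{Bochner coordinates on flag manifolds}, arXiv:1702.04152.

\bibitem{Mok} N. Mok, \emph{The uniformization theorem for compact K\"ahler manifolds of nonnegative holomorphic bisectional curvature}, J. Differential Geom. \textbf{27} (1988), 179--214.

\bibitem{WYZ} D. Wu, S.-T. Yau and F. Zheng, \emph{A degenerate Monge--Amp\`ere equation and the boundary classes of K\"ahler cones}, Math. Res. Lett. \textbf{16} (2009), 365--374.

\end{thebibliography}

\end{document}
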